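\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}_\Gamma}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\di}{\partial_{\mathrm{i}}}
\newcommand{\dn}{\partial_{\mathrm{n}}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\Lo}{\Lambda^{\mathsf{orb}}}
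\newcommand{\Core}{\C^{\mathsf{cor}}}
\newcommand{\sm}{\smallsetminus}

\title[Anosov groups and projective convex cocompactness]
{Anosov groups and projective convex cocompactness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel proved that an infinite discrete subgroup of
$\PGL(\RR^n)$ preserving a properly convex open set is projective Anosov exactly
when it acts convex cocompactly on a strictly convex domain with $C^1$ boundary.
We give a short proof of this theorem and of their other characterizations of
convex cocompactness, with no assumption on irreducibility or torsion. The domain
is cut out by one inequality, which compares a sum of convex functions over the
group with Vinberg's characteristic function. Its regularity at the limit set and
the dual boundary map are both read off from the limits of the group in
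$\PP(\End(\RR^n))$, so that no action on a dual convex set has to be studied.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Convex cocompact groups of isometries of real hyperbolic space can be recognized
in two ways: by the compactness of their convex core, or by their dynamics on the
sphere at infinity. In higher rank, the dynamical description leads to the Anosov
representations of Labourie \cite{L} and Guichard--Wienhard \cite{GW}. Danciger,
Gu\'eritaud and Kassel \cite{DGK2} showed that the geometric description survives
too, if the ball of the Klein model is replaced by other convex open subsets of
projective space. The purpose of this note is to give a short proof of their
result.

Throughout, $V=\RR^n$ with $n\geq2$, and \emph{$\Gamma$ is an infinite discrete
subgroup of $\PGL(V)$}. A subset of $\PP(V)$ is \emph{properly convex} if it is
convex and bounded in some affine chart. A \emph{domain} is a nonempty properly
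convex open set. To ``contain no segment'' means to contain no projective segment
with distinct endpoints. A domain is \emph{strictly convex} if its boundary
contains no segment, and has \emph{$C^1$ boundary} if exactly one supporting
hyperplane passes through each boundary point.

\subsection{Strong convex cocompactness and the Anosov property}

The first notion below comes from Crampon--Marquis \cite{CM}, the second from
\cite{DGK2}.

\begin{definition}
Let $\Omega$ be a $\Gamma$-invariant domain.
\begin{itemize}
\item The action on $\Omega$ is \emph{strongly convex cocompact} if $\Omega$ is
strictly convex with $C^1$ boundary and, for some $x\in\Omega$, the convex hull of
$\overline{\Gamma x}\cap\partial\Omega$ meets $\Omega$ in a nonempty set with
compact quotient.
\item The \emph{full orbital limit set} $\Lo_\Omega$ is the union of the sets
$\overline{\Gamma x}\cap\partial\Omega$ for $x\in\Omega$. The \emph{convex core}
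$\Core_\Omega$ is the intersection of $\Omega$ with the convex hull of
$\Lo_\Omega$. The action on $\Omega$ is \emph{convex cocompact} if $\Core_\Omega$
is nonempty and has compact quotient.
\end{itemize}
We call $\Gamma$ \emph{(strongly) convex cocompact in $\PP(V)$} if its action on
some domain is so.
\end{definition}

Let $\Lambda_\Gamma\subset\PP(V)$ and $\Lambda^*_\Gamma\subset\PP(V^*)$ be the
\emph{proximal limit sets}, that is, the closures of the sets of attracting fixed
points of elements of $\Gamma$. Points of $\PP(V^*)$ are regarded as hyperplanes of
$\PP(V)$. We say that $\Gamma$ is \emph{$P_1$-Anosov} if it is word hyperbolic and
its inclusion in $\PGL(V)$ is a $P_1$-Anosov representation (see
Section~\ref{sub:Anosov}).

\begin{theorem}[{\cite[Th.\,1.4]{DGK2}}]\label{thm:A}
Assume that $\Gamma$ preserves a connected component of
$\PP(V)\sm\bigcup_{H\in\Lambda^*_\Gamma}H$, as it does whenever it preserves a
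domain. Then $\Gamma$ is strongly convex cocompact in $\PP(V)$ if and only if it
is $P_1$-Anosov.
\end{theorem}

\subsection{Hyperbolic convex cocompact groups}

A properly convex set $\C$ has an \emph{ideal boundary}
$\di\C=\overline\C\sm\C$ and a \emph{nonideal boundary} $\dn\C=\C\sm\Int(\C)$.
A \emph{properly embedded triangle}, or \emph{PET}, of $\C$ is a nondegenerate
triangle with relative interior in $\C$ and sides in $\di\C$. We prove
Theorem~\ref{thm:A} in the following complete form.

\begin{theorem}[{\cite[Th.\,1.15]{DGK2}}]\label{thm:B}
The following conditions on $\Gamma$ are equivalent.
\begin{enumerate}[label=(\roman*)]
\item\label{i} It is strongly convex cocompact in $\PP(V)$.
\item\label{ii} It is word hyperbolic and convex cocompact in $\PP(V)$.
\item\label{iii} It is convex cocompact in $\PP(V)$, and $\Lo_\Omega$ contains no
segment whenever the action on $\Omega$ is convex cocompact.
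\item\label{iv} It acts convex cocompactly on a domain whose convex core has no PET.
\item\label{v} It preserves a domain $\Omega$ and acts cocompactly on a closed
convex subset $\C$ of $\Omega$ such that $\Int(\C)\neq\emptyset$ and $\di\C$
contains no segment.
\item\label{vi} It is $P_1$-Anosov and preserves a domain.
\item\label{vii} It is $P_1$-Anosov and preserves a connected component of
$\PP(V)\sm\bigcup_{H\in\Lambda^*_\Gamma}H$.
\end{enumerate}
If they hold, then $\Lambda_\Gamma$ is the image of the Anosov boundary map, and
$\Lambda_\Gamma=\overline{\Gamma x}\cap\partial\Omega=\Lo_\Omega=\di\C$ for every
invariant domain $\Omega$, every $x\in\Omega$, and every nonempty invariant convex
set $\C\subset\Omega$ with compact quotient.
\end{theorem}

\subsection{Convex orbifolds with boundary}

The same tools give the other main equivalence of \cite{DGK2}, in which $\Gamma$
need not be hyperbolic. Let $\C$ be properly convex. Its boundary is
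\emph{bisaturated} if no supporting hyperplane meets both $\di\C$ and $\dn\C$. Its
nonideal boundary is \emph{strictly convex} if it consists of extreme points of
$\overline\C$, and \emph{$C^1$} if each of its points lies in only one supporting
hyperplane. We call an action of $\Gamma$ on $\C$ \emph{geometric} if each compact
subset of $\C$ meets only finitely many of its translates, and $\C=\Gamma D$ for
some compact $D\subset\C$.

\begin{theorem}[{\cite[Th.\,1.19]{DGK2}}]\label{thm:C}
The following conditions on $\Gamma$ are equivalent.
\begin{enumerate}
\item\label{c1} It acts convex cocompactly on some domain $\Omega$.
\item\label{c2} It acts geometrically on a nonempty properly convex set with
bisaturated boundary.
\item\label{c3} It acts geometrically on a nonempty properly convex set with
strictly convex nonideal boundary.
\item\label{c4} It acts geometrically on a nonempty properly convex set with
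strictly convex and $C^1$ nonideal boundary.
\end{enumerate}
If they hold, a single set with ideal boundary $\Lo_\Omega$ satisfies \eqref{c2},
\eqref{c3} and \eqref{c4}.
\end{theorem}

\subsection{The proof and earlier work}

For groups dividing a domain, the link between strict convexity, hyperbolicity and
the Anosov property goes back to Benoist \cite{B1}. Irreducible subgroups of
$\mathrm{PO}(p,q)$ were treated in \cite{DGK1}. Independently of \cite{DGK2}, Zimmer
\cite{Z} proved a version of Theorem~\ref{thm:A} for irreducible groups, in which
the boundary is required to be regular only along the limit set. The proof of the
three theorems above occupies Sections 3--9 of \cite{DGK2}. We replace its three
most substantial steps.

\smallskip\noindent$\bullet$ \textbf{Smoothing.}
In \cite[\S\,9]{DGK2} the boundary is first made $C^1$, then made strictly convex
by local modifications equivariant under a torsion-free subgroup, and finally
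averaged over cosets. Cooper--Long--Tillmann \cite[\S\,8]{CLT} also use local
modifications, and the appendix of Blayac--Marquis \cite{BlM} combines the two
methods. Here the domain is given by the formula
\[
\Omega'=\Big\{[v]\in\Omega\ \Big|\ \sum_{\gamma\in\Gamma}g(\gamma v)<\chi(v)^{-1/n}\Big\},
\]
where $\chi$ is the characteristic function \cite{V} of the cone over $\Omega$,
and $g$ is a convex function vanishing near the closure of the core. We have not
seen this formula elsewhere, but its ingredients have been used for smoothing: see
Fl\'echelles \cite{F} for Vinberg hypersurfaces, and Ablondi \cite{A} for invariant
functions built from convex functions in affine geometry.

\smallskip\noindent$\bullet$ \textbf{Tangent hyperplanes.}
In \cite{DGK2}, both the dual boundary map and the $C^1$ regularity at the limit
set rest on a duality theory for sets with bisaturated boundary, developed in
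Section~5 there. We use Lemma~\ref{lem:tangent} instead, which identifies the
tangent hyperplane with the kernel of a limit of $\Gamma$ in $\PP(\End(V))$. Such
limits are a standard tool, see Islam--Zimmer \cite[\S\,5]{IZ}. Results related to
Lemma~\ref{lem:tangent} are in \cite[Th.\,1.22]{Z} and in Islam--Weisman \cite{IW}.

\smallskip\noindent$\bullet$ \textbf{Cocompactness.}
In \cite[\S\,8]{DGK2} this is deduced from an expansion theorem of
Kapovich--Leeb--Porti \cite{KLP}. We use the fact that a conical limit point cannot
lie in the closure of a Dirichlet domain. This idea is due to Beardon--Maskit
\cite{BM}. A projective version, credited to Blayac, appears in
\cite[\S\,4.7]{DGK2} but is not used there.

\smallskip
We keep Benoist's rescaling arguments \cite{B1,B2}, as adapted in
\cite[\S\,6]{DGK2}, for Lemma~\ref{lem:PET} and for the slim triangles of
Lemma~\ref{lem:hyp}. The intersection of translates in
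Proposition~\ref{prop:Ano-cc}, the closedness of $\di\C$ in Lemma~\ref{lem:ideal},
and the implications \eqref{c3}~$\Rightarrow$~\eqref{c2}~$\Rightarrow$~\eqref{c1}
also follow \cite{DGK2}. All of these are proved in full below. We assume only
textbook facts on Hilbert metrics and hyperbolic spaces, and Fact~\ref{fact:Ano},
which serves as the definition of the Anosov property and is also assumed in
\cite{DGK2}.

\subsection{Organization of the paper}

Sections \ref{sec:rem} and~\ref{sec:basic} contain reminders and basic facts.
Section~\ref{sec:smooth} constructs $\Omega'$, and Section~\ref{sec:seg} deals with
segments in the limit set. Sections \ref{sec:cc-Ano} and~\ref{sec:Ano-cc} pass from
convex cocompactness to the Anosov property and back. The theorems are deduced in
Section~\ref{sec:proofs}.

\section{Reminders}\label{sec:rem}

\subsection{Domains and the Hilbert metric}

Given a domain $\Omega$, we fix an open convex cone $\widetilde\Omega\subset V$ over
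it, and identify $\Omega$ with a bounded section $\widetilde\Omega\cap\Aff$ by an
affine hyperplane $\Aff$. Segments, convex hulls and Euclidean lengths are taken in
$\Aff$. The Hilbert metric is
\[
d_\Omega(x,y)=\frac12\log\frac{|p-y|\,|q-x|}{|p-x|\,|q-y|},
\]
where $p,q\in\partial\Omega$ and $p,x,y,q$ are aligned in this order. It is proper
and invariant under automorphisms of $\Omega$, and segments are geodesics. Let
$o\in\Omega$, and let $x_m\to x$ and $y_m\to y$ in $\overline\Omega$. Since
$[x_m,y_m]\to[x,y]$ in the Hausdorff topology,
\begin{equation}\label{eq:segments}
d_\Omega\big(o,[x_m,y_m]\cap\Omega\big)\quad
\begin{cases}
\text{tends to }+\infty&\text{if }[x,y]\subset\partial\Omega,\\
\text{is eventually bounded}&\text{otherwise.}
\end{cases}
\end{equation}

Suppose that $\Gamma$ preserves $\Omega$. Then it acts properly discontinuously.
Hence an invariant subset with compact quotient is closed in $\Omega$, and the
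action on it is geometric. We let $\Gamma$ act on $\widetilde\Omega$ through the
lifts of determinant $\pm1$ that preserve this cone.

\subsection{Limit maps}

A \emph{limit map} of $\Gamma$ is a limit, in the compact space $\PP(\End(V))$, of
pairwise distinct elements of $\Gamma$. As $\Gamma$ is discrete, a limit map $T$ is
not invertible. We view $\Ima T$ and $\Ker T$ as subspaces of $\PP(V)$. Clearly
\begin{equation}\label{eq:conv}
\gamma_m\to T\ \text{ and }\ x_m\to x\notin\Ker T
\quad\Longrightarrow\quad\gamma_mx_m\to Tx.
\end{equation}
By extracting subsequences we obtain the following.

\begin{lemma}\label{lem:finite}
Let $N\subset\PP(V)$ be compact and $B\subset\PP(V)$ open. If
$N\cap\Ker T=\emptyset$ and $T(N)\subset B$ for every limit map $T$, then
$\gamma N\subset B$ for all but finitely many $\gamma\in\Gamma$.\qed
\end{lemma}

We call $\Gamma$ \emph{divergent} if all its limit maps have rank one.
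Equivalently, the ratio of the two largest singular values of $\gamma$ tends to
infinity as $\gamma$ leaves every finite subset of $\Gamma$. In this case we write
$\LL$ for the set of the points $\Ima T$.

\subsection{Hyperbolic groups and the Anosov property}\label{sub:Anosov}

We refer to \cite{BH} for hyperbolic spaces and groups, and for the
\v Svarc--Milnor lemma. Suppose that $\Gamma$ is word hyperbolic. Its boundary
$\bd\Gamma$ has at least two points, and attracting fixed points of infinite-order
elements are dense in it. Moreover, for each $\eta\in\bd\Gamma$ there are
$\gamma_m\in\Gamma$ such that
\begin{equation}\label{eq:conical}
\gamma_m\to\eta'\quad\text{and}\quad\gamma_m\eta\to\eta'',
\qquad\text{with }\eta'\neq\eta''\text{ in }\bd\Gamma.
\end{equation}
Indeed, translate a geodesic ray ending at $\eta$ by the inverses of its vertices,
and extract a limiting biinfinite geodesic.

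A \emph{transverse pair} consists of continuous equivariant maps
$\xi:\bd\Gamma\to\PP(V)$ and $\xi^*:\bd\Gamma\to\PP(V^*)$ such that
$\xi(\eta)\in\xi^*(\eta')$ if and only if $\eta=\eta'$. It is
\emph{dynamics-preserving} if both maps send the attracting fixed point of each
infinite-order element to an attracting fixed point of that element.

\begin{fact}[{\cite[Th.\,1.3 \& 5.3]{GGKW}}]\label{fact:Ano}
A word hyperbolic $\Gamma$ is $P_1$-Anosov if and only if it is divergent and has a
dynamics-preserving transverse pair $(\xi,\xi^*)$. In that case, let
$\gamma_m\to\eta\in\bd\Gamma$ and write $\gamma_m=k_ma_mk'_m$, with $k_m,k'_m$
orthogonal and $a_m$ diagonal with positive nonincreasing entries. Then
$k_m[e_1]\to\xi(\eta)$ and
$k_m\PP(\mathrm{span}(e_1,\dots,e_{n-1}))\to\xi^*(\eta)$.
\end{fact}

We restate this in the ``strongly dynamics preserving'' form of \cite{CZZ}. Let
$T_{\eta,\eta'}\in\PP(\End(V))$ have image $\xi(\eta)$ and kernel $\xi^*(\eta')$.

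\begin{lemma}\label{lem:Ano}
A word hyperbolic $\Gamma$ is $P_1$-Anosov if and only if it has a transverse pair
such that, for all $\eta,\eta'\in\bd\Gamma$,
\begin{equation}\label{eq:dyn}
\gamma_m\to\eta\ \text{ and }\ \gamma_m^{-1}\to\eta'
\quad\Longrightarrow\quad\gamma_m\to T_{\eta,\eta'}.
\end{equation}
In that case $\xi(\bd\Gamma)=\LL=\Lambda_\Gamma$ and
$\xi^*(\bd\Gamma)=\Lambda_\Gamma^*$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be $P_1$-Anosov. Along any subsequence where $k_m\to k$ and
$k'_m\to k'$, we have $\gamma_m\to k\,\mathrm{diag}(1,0,\dots,0)\,k'$. This map has
image $\xi(\eta)$. Its kernel is $\xi^*(\eta')$, by Fact~\ref{fact:Ano} applied to
$\gamma_m^{-1}=(k_m'^{-1}w)(wa_m^{-1}w)(wk_m^{-1})$, where $w$ reverses the
standard basis.

Conversely, \eqref{eq:dyn} shows that every limit map is some $T_{\eta,\eta'}$, so
$\Gamma$ is divergent and $\LL=\xi(\bd\Gamma)$. Let $\gamma$ have infinite order,
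with fixed points $\eta^\pm$. It preserves the splitting
$V=\xi(\eta^+)\oplus\xi^*(\eta^-)$. If we scale it to act trivially on the first
summand, then by \eqref{eq:dyn} its powers tend to $0$ on the second. So
$\xi(\eta^+)$ is attracting for $\gamma$, and $\xi^*(\eta^-)$ for $\gamma^{-1}$.
Thus the pair is dynamics-preserving. The remaining equalities follow from the
density of the points $\eta^+$.
\end{proof}

\section{Basic facts: limit sets and ideal boundaries}\label{sec:basic}

\begin{lemma}\label{lem:kernel}
If $\Gamma$ preserves a domain $\Omega$, then the kernel of every limit map $T$
misses $\Omega$. Consequently $\Lo_\Omega=\bigcup_TT(\Omega)$.
\end{lemma}

\begin{proof}
Some lift $\hat T\neq0$ of $T$ is a limit of linear maps preserving
$\widetilde\Omega$, so it maps the closure of this cone to itself. Suppose that
$\hat Tv=0$ with $v\in\widetilde\Omega$. For $w\in V$ and small $\varepsilon>0$, both
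vectors $\pm\varepsilon\hat Tw=\hat T(v\pm\varepsilon w)$ lie in the closed cone,
which contains no line. Hence $\hat T=0$, a contradiction. The last assertion
follows from \eqref{eq:conv}.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $\Gamma$ act geometrically on a nonempty properly convex set $\C$.
\begin{enumerate}
\item\label{id1} The set $\di\C$ is nonempty and compact. It consists of the limits
of the convergent sequences $(\gamma_my_m)$ in which the $\gamma_m$ are pairwise
distinct and the $y_m$ stay in a compact subset of $\C$.
\item\label{id2} Let $z\in\di\C$, and let $o$ be in the relative interior of $\C$.
There are pairwise distinct $\gamma_m$ such that $\gamma_mz\to a$ and
$\gamma_mo\to b$, where $a,b\in\di\C$ and $[a,b]$ meets $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{id1} Such a limit $z$ is not in $\C$. Otherwise $z$, the $y_m$ and the
$\gamma_my_m$ would lie in a compact subset of $\C$ meeting infinitely many of its
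translates. Now write $\C=\Gamma D$ with $D$ compact. The intersection of the sets
$\overline{(\Gamma\sm S)D}$, over all finite $S\subset\Gamma$, is nonempty and
compact and consists of such limits. It contains $\di\C$, since each $SD$ is a
compact subset of $\C$.

\eqref{id2} Take $x_m\in[o,z)$ tending to $z$, and $\gamma_m$ with
$\gamma_mx_m\in D$. After extraction, the $\gamma_m$ are pairwise distinct and
$\gamma_mz$, $\gamma_mo$, $\gamma_mx_m$ converge to points $a,b,x$. Then
$x\in[a,b]\cap D$, and $a,b\in\di\C$ by \eqref{id1}.
\end{proof}

Given an invariant domain $\Omega$, we use the term \emph{cocompact convex set} for
a nonempty invariant convex subset of $\Omega$ with compact quotient.

\begin{corollary}\label{cor:cc}
Let $\Gamma$ preserve a domain $\Omega$. Every cocompact convex set $\C$ satisfies
$\di\C=\overline\C\cap\partial\Omega\subset\Lo_\Omega$. The action on $\Omega$ is
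convex cocompact if and only if $\di\C=\Lo_\Omega$ for some such $\C$, and then this
holds for $\C=\Core_\Omega$.
\end{corollary}

\begin{proof}
The inclusion follows from Lemma~\ref{lem:ideal}.\eqref{id1},
Lemma~\ref{lem:kernel} and \eqref{eq:conv}. If the action is convex cocompact, then
$\Core_\Omega$ contains a ray to each point of $\Lo_\Omega$, which gives equality.
Conversely, if $\di\C=\Lo_\Omega$, then this set is compact, so $\Core_\Omega$ is a
closed subset of $\C$. It is nonempty by Lemma~\ref{lem:ideal}.\eqref{id2}.
\end{proof}

\begin{corollary}\label{cor:div}
Let $\Gamma$ preserve a domain $\Omega$.
\begin{enumerate}
\item\label{div1} Let $O\subset\Omega$ be nonempty and open. If the union of the sets
$\overline{\Gamma x}\cap\partial\Omega$ for $x\in O$ contains no segment, then
$\Gamma$ is divergent.
\item\label{div2} If $\Gamma$ is divergent, then
$\LL=\overline{\Gamma x}\cap\partial\Omega=\Lo_\Omega=\di\C$ for every $x\in\Omega$
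and every cocompact convex set $\C$. If such a $\C$ exists, the action on $\Omega$ is
therefore convex cocompact.
\end{enumerate}
\end{corollary}

\begin{proof}
\eqref{div1} For a limit map $T$, the set $T(O)$ is open in $\Ima T$ and lies in the
given union. So $\Ima T$ is a point.

\eqref{div2} By Lemma~\ref{lem:kernel}, $Tx=\Ima T$ for all $x\in\Omega$ and all
limit maps $T$. This gives the first two equalities. Taking $x\in\C$ gives
$\Lo_\Omega\subset\di\C$, and Corollary~\ref{cor:cc} concludes.
\end{proof}

\begin{lemma}\label{lem:tangent}
If $\Gamma$ is divergent and acts convex cocompactly on $\Omega$, then $\Omega$ has
only one supporting hyperplane at each point $z\in\Lo_\Omega$.
\end{lemma}

\begin{proof}
Take $o,\gamma_m,a,b$ as in Lemma~\ref{lem:ideal}.\eqref{id2} for
$\C=\Core_\Omega$. We may assume that $\gamma_m\to T$, so that $\Ima T=b$. Let
$\varphi$ be a linear form whose kernel supports $\Omega$ at $z$. Along a subsequence,
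$[\varphi\circ\gamma_m^{-1}]\to[\psi]$ in $\PP(V^*)$. The kernel of $\psi$ contains
$a$ and misses $\Omega$. As $[a,b]$ meets $\Omega$, this kernel does not contain $b$.
Hence $\psi\circ T\neq0$, and
\[
[\varphi]=[(\varphi\circ\gamma_m^{-1})\circ\gamma_m]\longrightarrow[\psi\circ T].
\]
So the supporting hyperplane is $\Ker T$, and $T$ was chosen independently of
$\varphi$.
\end{proof}

\section{Smoothing by a sum over the group}\label{sec:smooth}

\begin{proposition}\label{prop:smooth}
Let $\Gamma$ act convex cocompactly on $\Omega$. There is a cocompact convex set
$\C'$, whose interior $\Omega'$ contains $\Core_\Omega$, such that:
\begin{enumerate}
\item\label{sm1} $\dn\C'$ is a smooth hypersurface (possibly empty) containing no
segment, and $\di\C'=\Lo_\Omega$;
\item\label{sm2} every segment of $\partial\Omega'$ lies in $\Lo_\Omega$;
\item\label{sm3} the action on $\Omega'$ is convex cocompact, with
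$\Lo_{\Omega'}=\Lo_\Omega$ and $\Core_{\Omega'}=\Core_\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\C=\Core_\Omega$. We work with functions on $\widetilde\Omega$ that are
homogeneous of degree one. Such a function is subadditive if and only if its
restriction to $\Omega\subset\Aff$ is convex.

\smallskip\noindent$\bullet$ \textbf{A concave function.}
The cone $Q\subset V^*$ of forms that are nonnegative on $\widetilde\Omega$ has
nonempty interior. Consider the characteristic function
\[
\chi(v)=\int_Qe^{-\alpha(v)}\,d\alpha,\qquad v\in\widetilde\Omega.
\]
On $Q$ we have $\alpha(v)\geq c\|\alpha\|$, with $c>0$ locally uniform in $v$, so
$\chi$ is finite and smooth. It is $\Gamma$-invariant and homogeneous of degree $-n$.
It is strictly convex, since its Hessian is
$w\mapsto\int_Q\alpha(w)^2e^{-\alpha(v)}d\alpha$. Set $h=\chi^{-1/n}$. If $v$ and $w$
are not proportional, then $(v+w)/(h(v)+h(w))$ lies strictly between the points
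$v/h(v)$ and $w/h(w)$, at which $\chi=1$. Therefore
\begin{equation}\label{eq:h}
h(v+w)>h(v)+h(w).
\end{equation}

\smallskip\noindent$\bullet$ \textbf{A convex function.}
As $\C$ has compact quotient, $\{x\in\Omega\mid d_\Omega(x,\C)=1\}=\Gamma E$ for some
compact, possibly empty, set $E$. It is disjoint from the compact convex set
$\overline\C$. So there are finitely many affine functions $\psi_i$ on $\Aff$, all
negative on $\overline\C$, such that one of them is positive at each point of $E$.
Let $\theta:\RR\to[0,\infty)$ be smooth and convex with $\theta^{-1}(0)=(-\infty,0]$.
Define $g=M\sum_i\theta\circ\psi_i$ on $\Omega$, with $M>0$ so large that $g>h$ on
$E$, and extend it to $\widetilde\Omega$ by homogeneity of degree one. Then $g$ is
smooth, nonnegative and subadditive. It vanishes on $B\cap\Omega$, where
$B=\bigcap_i\{\psi_i<0\}$ is an open neighborhood of $\overline\C\supset\Lo_\Omega$.

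\smallskip\noindent$\bullet$ \textbf{The set $\C'$.}
By Lemmas \ref{lem:finite} and~\ref{lem:kernel}, the sum in
\[
F(v)=\sum_{\gamma\in\Gamma}g(\gamma v)-h(v)
\]
is locally finite on $\widetilde\Omega$. So $F$ is smooth, invariant and homogeneous of
degree one. Its restriction to $\Omega$ is strictly convex by \eqref{eq:h}. It is
negative on $\C$ and positive on $\Gamma E$. Hence
$\C'=\{x\in\Omega\mid F(x)\leq0\}$ is convex, invariant and closed in $\Omega$. It is
connected, contains $\C$ and avoids $\Gamma E$, so it lies within distance $1$ of $\C$
and has compact quotient. Corollary~\ref{cor:cc} gives
$\Lo_\Omega=\di\C\subset\di\C'\subset\Lo_\Omega$.

A critical point of $F|_\Omega$ is a minimum, so $0$ is a regular value. Thus
$\Omega'=\{F<0\}$, and $\dn\C'=\{F=0\}$ is a smooth hypersurface. It contains no
segment by strict convexity. This proves \eqref{sm1}, and \eqref{sm2} follows because
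$\dn\C'=\partial\Omega'\sm\Lo_\Omega$ is open in $\partial\Omega'$. Finally
$\C\subset\Omega'\subset\Omega$, so
$\di\C\subset\Lo_{\Omega'}\subset\Lo_\Omega=\di\C$, which gives \eqref{sm3}.
\end{proof}

\section{Segments, triangles and hyperbolicity}\label{sec:seg}

In this section $\Gamma$ acts convex cocompactly on $\Omega$. We write
$\C=\Core_\Omega$, $\Lambda=\Lo_\Omega=\di\C$ and $d=d_\Omega$. By the
\v Svarc--Milnor lemma, any orbit map from $\Gamma$ to the proper geodesic space
$(\C,d)$ is a quasi-isometry.

\begin{lemma}\label{lem:PET}
If $\Lambda$ contains a segment, then $\C$ has a PET. If $\C$ has a PET, then $\Gamma$
is not word hyperbolic.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:smooth} we may assume that all segments of $\partial\Omega$
lie in $\Lambda$. Let $[a,b]\subset\Lambda$ be a maximal segment of $\partial\Omega$.
Choose $c\in\C$ and $x\in(a,b)$, and points $x_m\in[c,x)$ tending to $x$.

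We claim that $d(x_m,[c,a))\to\infty$. Otherwise, along a subsequence, $d(x_m,y_m)$ is
bounded for some $y_m\in[c,a)$, and necessarily $y_m\to a$. Let $p_m\in\partial\Omega$
be such that $p_m,y_m,x_m$ are aligned in this order. Any limit $p$ of $(p_m)$
satisfies $a\in[p,x]$, so $p=a$ by maximality. Then
$e^{2d(x_m,y_m)}\geq|p_m-x_m|/|p_m-y_m|\to\infty$, a contradiction. Likewise
$d(x_m,[c,b))\to\infty$.

By cocompactness and after extraction, there are $\gamma_m$ with
$\gamma_mx_m\to x'\in\C$ and $\gamma_m(a,b,c)\to(a',b',c')$. The convex hull of
$a',b',c'$ lies in $\overline\C$ and contains $x'$. Its three sides lie in
$\partial\Omega$: this is clear for $[a',b']$, and follows from the claim and
\eqref{eq:segments} for the other two. So it is a nondegenerate triangle whose relative
interior meets $\Omega$, hence lies in $\Omega$. It is a PET.

The interior of a PET is a full plane section of $\Omega$. If we identify it with
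$\PP(\RR_{>0}^3)$, then
$d([e^{s_i}],[e^{t_i}])=\frac12\max_{i,j}\big((s_i-t_i)-(s_j-t_j)\big)$. It is thus
isometric to a normed plane, and $(\C,d)$ is not hyperbolic.
\end{proof}

\begin{lemma}\label{lem:hyp}
If $\Lambda$ contains no segment, then $\Gamma$ is word hyperbolic. Moreover, there is
an equivariant homeomorphism $\xi:\bd\Gamma\to\Lambda$ such that $\gamma_m\to\eta$
implies $\gamma_mo\to\xi(\eta)$ for $o\in\C$.
\end{lemma}

\begin{proof}
Let $p\in\C$, and let $x_m,y_m\in\C$ converge to $x,y\in\overline\C$. By
\eqref{eq:segments} and the absence of segments,
\begin{equation}\label{eq:visible}
d(p,[x_m,y_m])\to\infty\quad\Longleftrightarrow\quad x=y\in\Lambda.
\end{equation}
There is a $\delta$ such that, for all $x,y,z\in\C$, the segment $[x,y]$ lies within
distance $\delta$ of $[x,z]\cup[z,y]$. If not, take $p_m\in[x_m,y_m]$ whose distance to
$[x_m,z_m]\cup[z_m,y_m]$ tends to infinity. After translating and extracting,
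$p_m\to p\in\C$ and $(x_m,y_m,z_m)\to(x,y,z)$. Then \eqref{eq:visible} gives
$x=z=y\in\Lambda$, which contradicts $p\in[x,y]$.

For $p,x,y\in\C$, the Gromov product
$(x|y)_p=\frac12\big(d(p,x)+d(p,y)-d(x,y)\big)$ satisfies
\begin{equation}\label{eq:product}
(x|y)_p\leq d(p,[x,y])\leq(x|y)_p+2\delta.
\end{equation}
The first inequality is the triangle inequality. For the second, connectedness gives a
point $q\in[x,y]$ within $\delta$ of both $[p,x]$ and $[p,y]$. Add the inequality
$d(p,x)\geq d(p,q)+d(q,x)-2\delta$ to its analogue for $y$.

It follows that $(x|y)_p\geq\min\{(x|z)_p,(z|y)_p\}-3\delta$ for all $p,x,y,z\in\C$. So
$(\C,d)$ and $\Gamma$ are hyperbolic. By \eqref{eq:visible} and \eqref{eq:product}, two
sequences of $\C$ converging in $\overline\C$ have the same limit at infinity exactly
when their Gromov products tend to infinity. The Gromov compactification
$\C\cup\bd\C$ has the same property. Hence the closure of the diagonal of $\C\times\C$
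in $\overline\C\times(\C\cup\bd\C)$ projects bijectively to both factors. It is the
graph of an equivariant homeomorphism extending the identity of $\C$. We obtain $\xi$ by
composing with the boundary extension of an orbit map.
\end{proof}

\section{From convex cocompactness to the Anosov property}\label{sec:cc-Ano}

All the conditions of Theorem~\ref{thm:B} will be compared with the following one,
which implies that $\Gamma$ is divergent by Corollary~\ref{cor:div}.\eqref{div1}:
\begin{enumerate}[label=($\star$)]
\item\label{star} $\Gamma$ acts convex cocompactly on a domain $\Omega$ such that
$\Lo_\Omega$ contains no segment.
\end{enumerate}

\begin{proposition}\label{prop:cc-Ano}
If \ref{star} holds, then $\Gamma$ is $P_1$-Anosov.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:hyp} gives hyperbolicity and the map $\xi$. Let $\xi^*(\eta)$ be the
supporting hyperplane of $\Omega$ at $\xi(\eta)$. It is unique by
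Lemma~\ref{lem:tangent}, so $\xi^*$ is equivariant and continuous. If
$\xi(\eta)\in\xi^*(\eta')$, then $[\xi(\eta),\xi(\eta')]$ lies in
$\overline{\Core_\Omega}\cap\partial\Omega=\Lo_\Omega$, so $\eta=\eta'$. Thus the pair
is transverse.

Suppose that $\gamma_m\to\eta$ and $\gamma_m^{-1}\to\eta'$. Consider any subsequence
along which $\gamma_m\to T$ and $\gamma_m^{-1}\to S$. These maps have rank one, with
images $\xi(\eta)$ and $\xi(\eta')$ by Lemma~\ref{lem:hyp}. The product of lifts of $T$
and $S$ is a singular limit of scalar matrices, hence is zero. So the hyperplane $\Ker T$
passes through $\xi(\eta')$. It misses $\Omega$ by Lemma~\ref{lem:kernel}, hence equals
$\xi^*(\eta')$. This proves \eqref{eq:dyn}, and Lemma~\ref{lem:Ano} applies.
\end{proof}

\section{From the Anosov property to convex cocompactness}\label{sec:Ano-cc}

\begin{proposition}\label{prop:Ano-cc}
If $\Gamma$ is $P_1$-Anosov and preserves a connected component $U$ of
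$\PP(V)\sm\bigcup_{H\in\Lambda_\Gamma^*}H$, then \ref{star} holds.
\end{proposition}

\begin{proof}
Set $\Lambda=\xi(\bd\Gamma)$. The set $U$ is open, since $\Lambda_\Gamma^*$ is compact.
By Lemma~\ref{lem:Ano}, it misses the kernels of all limit maps, and
\begin{equation}\label{eq:U}
\gamma_m\to\eta\quad\Longrightarrow\quad\gamma_mx\to\xi(\eta)\ \text{ for all }x\in U.
\end{equation}

\smallskip\noindent$\bullet$ \textbf{The convex hull.}
Fix $[u]\in U$, and let $\varphi_\eta$ be the linear form with kernel $\xi^*(\eta)$ such
that $\varphi_\eta(u)=1$. Then $U$ is the image of the convex cone
$\widetilde U=\{v\mid\varphi_\eta(v)>0\text{ for all }\eta\}$. By \eqref{eq:U}, each point
of $\Lambda$ lifts to a nonzero vector in the closure of $\widetilde U$. On this vector
all the $\varphi_\eta$ are nonnegative, and exactly one of them vanishes. So for
$\eta_1\neq\eta_2$ the affine chart $\Aff=\{\varphi_{\eta_1}+\varphi_{\eta_2}=1\}$
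contains $U$ and $\Lambda$. In this chart, any convex combination with positive
coefficients of two or more distinct points of $\Lambda$ lies in $U$.

In particular $\Lambda$ contains no segment. Let $K$ be its convex hull in $\Aff$, a
compact set. Then $\C:=K\cap U=K\sm\Lambda$ is nonempty and convex. Each element of
$\Gamma$ lifts to a linear map preserving $\widetilde U$. Hence it preserves $K$ and
$\C$, and maps convex subsets of $U$ to convex subsets of $U$.

\smallskip\noindent$\bullet$ \textbf{The domain.}
Choose an open ball $B\subset\Aff$ containing $K$, and set
\[
\Omega=\bigcap_{\gamma\in\Gamma}\gamma(U\cap B)=\{x\in U\mid\Gamma x\subset B\}.
\]
This set is invariant, convex and bounded, and contains $\C$. By
Lemma~\ref{lem:finite}, all but finitely many of the conditions $\gamma x\in B$ hold
throughout any given compact subset of $U$. So $\Omega$ is open. Note that
$\C=K\cap\Omega$ is closed in $\Omega$, and that $K\cap\partial\Omega=\Lambda$.

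\smallskip\noindent$\bullet$ \textbf{Cocompactness.}
Fix $o\in\C$ and write $d=d_\Omega$. If $\Gamma\backslash\C$ is not compact, there are
$x_m\in\C$ with $d(x_m,o)=d(x_m,\Gamma o)\to\infty$. We may assume that $x_m$ tends to a
point $z=\xi(\eta)$. The equality $d(y,o)=d(y,\Gamma o)$ holds for $y\in[o,x_m]$ by the
triangle inequality, hence for $y\in[o,z)$ by continuity.

Take $\gamma_m$ as in \eqref{eq:conical}. Then $\gamma_mo\to\xi(\eta')$ and
$\gamma_mz\to\xi(\eta'')$, and the open segment between these two points lies in $\C$.
By \eqref{eq:segments} there are $R>0$ and $y_m\in[o,z)$ with $d(\gamma_my_m,o)\leq R$
for large $m$. Then $d(y_m,o)=d(y_m,\Gamma o)\leq R$, so $d(\gamma_mo,o)\leq2R$. This
contradicts $\gamma_mo\to\xi(\eta')\in\partial\Omega$.

Thus $\C$ is a cocompact convex set. By Corollary~\ref{cor:div}.\eqref{div2}, the action
on $\Omega$ is convex cocompact and $\Lo_\Omega=\Lambda$.
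\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:A} and~\ref{thm:B}]
\ref{i} or \ref{v} $\Rightarrow$ \ref{star}. Corollary~\ref{cor:div}.\eqref{div1}, with
$O=\Omega$ or $O=\Int(\C)$ respectively, shows that $\Gamma$ is divergent.
Corollary~\ref{cor:div}.\eqref{div2} then gives \ref{star}.

\ref{star} $\Rightarrow$ \ref{i} and \ref{v}. Take $\C'$ and $\Omega'$ as in
Proposition~\ref{prop:smooth}. The set $\C'$ satisfies \ref{v}, and $\Omega'$ is strictly
convex. The boundary of $\Omega'$ is smooth away from $\Lo_{\Omega'}$, and
Lemma~\ref{lem:tangent} applied to $\Omega'$ shows that it is $C^1$ at the remaining
points. By Corollary~\ref{cor:div}.\eqref{div2}, every orbit in $\Omega'$ has
accumulation set $\Lo_{\Omega'}$. This gives \ref{i}.

\ref{star} $\Rightarrow$ \ref{ii} and \ref{iii}. Use Lemma~\ref{lem:hyp}, and the fact
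that $\Lo_\Omega=\LL$ does not depend on $\Omega$.

\ref{ii} or \ref{iii} $\Rightarrow$ \ref{iv} $\Rightarrow$ \ref{star}. Use
Lemma~\ref{lem:PET}, and the fact that the sides of a PET of $\Core_\Omega$ lie in
$\Lo_\Omega$.

\ref{star} $\Rightarrow$ \ref{vi} $\Rightarrow$ \ref{vii} $\Rightarrow$ \ref{star}. The
first and last implications are Propositions \ref{prop:cc-Ano} and~\ref{prop:Ano-cc}.
For the middle one, suppose only that $\Gamma$ preserves a domain $\Omega$. An attracting
fixed point of $\gamma\in\Gamma$ in $\PP(V^*)$ is the kernel of the limit map
$\lim_m\gamma^{-m}$, so it misses $\Omega$ by Lemma~\ref{lem:kernel}. As $\Omega$ is open,
every $H\in\Lambda_\Gamma^*$ misses $\Omega$. The connected component containing $\Omega$
is then invariant.

The equalities between limit sets follow from Lemma~\ref{lem:Ano} and
Corollary~\ref{cor:div}.\eqref{div2}. Theorem~\ref{thm:A} consists of the equivalence
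\ref{i}~$\Leftrightarrow$~\ref{vii} and the observation in the preceding paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:smooth} gives \eqref{c1}~$\Rightarrow$~\eqref{c4}, with a set whose
ideal boundary is $\Lo_\Omega$. The implication \eqref{c4}~$\Rightarrow$~\eqref{c3} is
trivial.

A set $\C$ as in \eqref{c3} also satisfies \eqref{c2}. Indeed, suppose that a supporting
hyperplane contains both $x\in\dn\C$ and $z\in\di\C$. Since $\di\C$ is closed
(Lemma~\ref{lem:ideal}), the points of $(x,z)$ near $x$ lie in $\dn\C$, and they are not
extreme.

Finally, let $\C$ be as in \eqref{c2}. By Lemma~\ref{lem:ideal}, $\di\C$ is nonempty and
compact. The interior $\Omega$ of $\C$ is nonempty, for otherwise a hyperplane containing
$\C$ would meet both boundaries. Let $K$ be the convex hull of $\di\C$. A supporting
hyperplane of $\C$ that meets $K$ must meet $\di\C$, so $K$ misses $\dn\C$. Therefore
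$\C_0=K\cap\C$ is contained in $\Omega$. It is closed in $\C$, and nonempty by
Lemma~\ref{lem:ideal}.\eqref{id2}, so it is a cocompact convex set. By
Lemma~\ref{lem:ideal}.\eqref{id1} we have
$\Lo_\Omega\subset\di\C\subset K=\overline{\C_0}$. Corollary~\ref{cor:cc} now gives
\eqref{c1}.
\end{proof}

\end{document}
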